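\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\dbar}{\bar d}

\title{A centered walk in random scenery can be Bernoulli, but only if it lingers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of den Hollander and Steif: We construct a stationary, bounded and centered sequence of steps for which the random walk in i.i.d.\ random scenery is a Bernoulli process. The walk even satisfies Donsker's invariance principle. We also prove, with no mixing assumption on the steps, that a centered walk whose maximal local time satisfies $\sum_n\xi(n)/n^2<\infty$ never gives a Bernoulli process, and the construction shows that this test is sharp.
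\end{abstract}

\maketitle

\section{Introduction}
\subsection{Random walks in random scenery}

Let $X=(X_t)_{t\in\ZZ}$ be an ergodic stationary process with values in $\ZZ$, and define the walk $S$ by $S_0:=0$ and $S_t-S_{t-1}:=X_t$. A \emph{scenery} is a stationary process $\sigma=(\sigma(y))_{y\in\ZZ}$, independent of $X$, with values in a finite set $\AA$ of colours. The \emph{random walk in random scenery} is the stationary process
$$ Z_t:=(X_t,C_t),\qquad\text{where } C_t:=\sigma(S_t). $$
A stationary process is \emph{Bernoulli} if the shift acting on it is isomorphic to a Bernoulli shift. We call it a \emph{tower over a Bernoulli shift} if it is ergodic and the shift induces a Bernoulli shift on some set of positive measure. For processes of finite positive entropy, this weaker property is equivalent to being loosely Bernoulli~\cite{ORW}.

When $S$ is the simple random walk and the colours are fair coin tosses, $Z$ is the $T,T^{-1}$ process, and Kalikow~\cite{Kalikow} proved that it is not loosely Bernoulli. Rudolph~\cite{Rudolph} extended this to cocycles which stay almost surely close to a Brownian motion, with a polynomial rate. Den Hollander and Steif~\cite{dHS97} showed that $Z$ is not Bernoulli for recurrent walks with independent steps, under a moment condition and a technical assumption. For H\"older cocycles over hyperbolic systems, further results are due to Austin~\cite{Austin} and to Dolgopyat, Dong, Kanigowski and N\'andori~\cite{DDKN}. All these works rely on strong stochastic properties of the steps.

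In the other direction, Steif~\cite{Steif} proved that $Z$ is Bernoulli if $X$ is Bernoulli, the scenery is i.i.d.\ and the walk is \emph{transient}. Bernoulli examples are also known with sceneries of zero entropy, from rotations~\cite{AdlerShields} to the recent case of Kochergin flows~\cite{Nowak}.

This leaves the case of an i.i.d.\ scenery and of general stationary steps with mean zero, for which the walk is always recurrent. In their survey, den Hollander and Steif ask under which conditions on such steps $Z$ fails to be Bernoulli, and whether it can be Bernoulli at all \cite[Section~4, Question~4]{dHS06}. We show that it can, and we locate the threshold in terms of the \emph{maximal local time}
$$ \xi(n):=\max_{y\in\ZZ}\#\{t:\ |t|\le n,\ S_t=y\}. $$

\begin{theo}\label{th:example}
Let $(q_n)_{n\ge1}$ be a nonincreasing sequence of positive numbers such that $\sum_n q_n/n=\infty$. There exists an ergodic stationary process $X$, with values in $\{-2,\ldots,2\}$ and mean zero, with the following properties.
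\begin{enumerate}
\item[(a)] For every i.i.d.\ scenery, $Z$ is Bernoulli.
\item[(b)] There is a coupling of $S$ with a simple random walk $B$ under which $n^{-1/2}\max_{0\le t\le n}|S_t-B_t|\to0$ in probability.
\item[(c)] $\EE[\xi(n)]=O(nq_n+n^{5/8})$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:test}
Let $X$ be any ergodic stationary process with values in $\ZZ$, integrable and with mean zero, and let $\sigma$ be any scenery of positive entropy. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(i)] $\sum_{n\ge1}\xi(n)/n^2<\infty$ almost surely.
\item[(ii)] $\sum_{t=1}^n\PP(S_t=0)=O\bigl(n/(\log n)^a\bigr)$ for some $a>1$.
\end{enumerate}
Then $Z$ is not Bernoulli, and not even a tower over a Bernoulli shift.
\end{theo}

The two theorems match. If $(q_n)$ is nonincreasing and $q_n\ge n^{-3/8}$, then for centered steps and nontrivial i.i.d.\ sceneries,
$$ \text{the bound }\EE[\xi(n)]=O(nq_n)\text{ rules out the Bernoulli property}\iff\sum_n\frac{q_n}n<\infty. $$
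Taking $q_n=1/\log(n+2)$, we also see that $a=1$ is not enough in~(ii).

The idea behind Theorem~\ref{th:example} comes from the work of Janvresse and de la Rue~\cite{JdlR} on Poisson entropy. They add to the return times of a transformation, stage after stage, delays which are uniform over a very large range. Even conditionally on an enriched past, the returning particles then look like new ones, and a conservative system imitates a dissipative one in the $\dbar$-distance. Here the uniform variables displace the walker in space, and they make a scenery which has already been visited look like a new one.

The proof of Theorem~\ref{th:test} follows Kalikow's strategy of descending through a sequence of scales. It uses the blowing-up property of Bernoulli processes, in the spirit of Marton and Shields~\cite{MartonShields}, and an entropy estimate made site by site. Information-theoretic methods were applied to these processes before in~\cite{Austin}.

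\section{Construction}\label{sec:construction}

We start from a two-sided simple random walk $B$ with $B_0=0$. During some long intervals of time, called traps, the walker is sent to a random location and kept close to it. At the end of the trap, it catches up with $B$.

\subsection{Levels and stages}
We may assume that $q_n\to0$, since otherwise we can replace $q_n$ by $(\inf q)/\log(n+2)$. For $j\ge0$, set
$$ n_j:=2^{2^j},\qquad a_j:=q_{n_{j+3}}-q_{n_{j+4}}\ge0,\qquad\text{so that}\quad\sum_{i\ge j}a_i=q_{n_{j+3}}. $$
The sum of $1/n$ over $n_j\le n<n_{j+1}$ is at most $2^{j+1}$. Hence $\sum_j2^jq_{n_j}=\infty$, and therefore $\sum_j2^ja_j=\infty$.

The indices $j$ are called \emph{levels}. We choose inductively finite intervals of levels $J_1,J_2,\ldots$, called \emph{stages}. Let $N_s$ be the largest of the $n_j$, $j\in J_s$, and let
$$ D_s:=1+2(N_1+\cdots+N_{s-1}). $$
Once the previous stages are known, we take first $\min J_s$, and then $\max J_s$, so large that
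\begin{equation}\label{eq:stage}
2^{\min J_s}\ge2^{4s+5}D_s^{16}\qquad\text{and}\qquad A_s:=\sum_{j\in J_s}2^ja_j\ge8^sD_s .
\end{equation}
Set $\mu_s:=1/(s+5)$. To each level $j\in J_s$ we attach the parameters
$$ \delta_j:=\mu_s\frac{2^ja_j}{A_s},\qquad k_j:=\sqrt{n_j},\qquad m_j:=4^{j-2s},\qquad K_j:=2^{j-s}. $$
Note that $\sum_{j\in J_s}\delta_j=\mu_s$, that $m_j$ divides $n_j$, and that $K_j\ge2D_s$.

\subsection{Traps}
For each level $j\in\bigcup_sJ_s$ and each $a\in\ZZ$, we mark the interval of integers $[a,a+n_j)$ with probability $\delta_j/n_j$, and we attach to it a random variable which is uniform on $\{1,\ldots,k_j\}$. All these choices are independent, and independent of $B$.

A marked interval of level $j\in J_s$ is a \emph{trap} if no other marked interval of the same stage, with level at least $j$, overlaps it or is adjacent to it. Two traps of the same stage are thus disjoint and not adjacent. A marked interval is rejected with probability at most $\sum_{i\in J_s}3n_i\cdot\delta_i/n_i\le1/2$. So a given time lies in a trap of stage $s$ with probability between $\mu_s/2$ and $\mu_s$.

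Let $e=[a,a+n_j)$ be a trap of level $j$, and let $U_e$ be its uniform variable. We cut $e$ into \emph{segments} of length $m_j$. For $t\in e$, we denote by $t^-$ the first point of the segment containing $t$, and we set
$$ G_j(t):=U_e-(B_{t^-}-B_a). $$
Outside the traps of level $j$, we set $G_j(t):=0$. Thus $|G_j|\le2n_j$, and
\begin{equation}\label{eq:confined}
B_t+G_j(t)=B_a+U_e+(B_t-B_{t^-})\qquad(t\in e).
\end{equation}
The jumps of $G_j$ due to one trap, entrance and exit included, have an expected total size of at most $2(k_j+n_j/\sqrt{m_j})\le4n_j/\sqrt{m_j}$. Since traps start at rate at most $\delta_j/n_j$, we get
\begin{equation}\label{eq:variation}
\EE|G_j(1)-G_j(0)|\le4\delta_j/\sqrt{m_j}.
\end{equation}

\subsection{Construction of $X$}
To get bounded steps, we smooth out the jumps. For $j\in J_s$, let $\lambda:=2^{-s-1}$, let $G_j^+$ and $G_j^-$ be the positive and negative parts of $G_j$, and define
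$$ F_j(t):=\min_{u\in\ZZ}\bigl(G_j^+(u)+\lambda|t-u|\bigr)-\min_{u\in\ZZ}\bigl(G_j^-(u)+\lambda|t-u|\bigr). $$
Then $|F_j|\le|G_j|$ and $|F_j(t)-F_j(t-1)|\le2^{-s}$. If $F_j(0)\ne G_j(0)$, there is some $u\ne0$ with $|G_j(u)-G_j(0)|>\lambda|u|$. The maximal ergodic inequality, applied forwards and backwards, together with~\eqref{eq:variation}, gives
\begin{equation}\label{eq:smoothing}
\PP\bigl(F_j(0)\ne G_j(0)\bigr)\le2^{s+4}\delta_j/\sqrt{m_j}.
\end{equation}

Let $G^s:=\sum_{j\in J_s}G_j$ and $F^s:=\sum_{j\in J_s}F_j$. As the traps of a stage are disjoint and not adjacent, we have
$$ |F^s|\le|G^s|\le2N_s\qquad\text{and}\qquad|F^s(t)-F^s(t-1)|\le2^{-s}. $$
We say that stage $s$ is \emph{frozen} on an interval $I$ if $F^s$ and $G^s$ are equal to the same constant on $I$. This constant is then an integer. By \eqref{eq:variation}, \eqref{eq:smoothing} and~\eqref{eq:stage},
\begin{equation}\label{eq:frozen}
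\PP(\text{stage $s$ is not frozen on }I)\le|I|\,2^{3s+5-\min J_s}\le|I|\,\beta_s,
\end{equation}
where $\beta_s:=2^{-s}D_s^{-16}$.

Write $F^{\le r}:=F^1+\cdots+F^r$, and define
$$ X^{(r)}_t:=B_t-B_{t-1}+\lfloor F^{\le r}(t)\rfloor-\lfloor F^{\le r}(t-1)\rfloor . $$
This process has mean zero. It takes its values in $\{-2,\ldots,2\}$, because the increments of $F^{\le r}$ are bounded by~1. If all stages $s>r$ are frozen on $\{t-1,t\}$, then $X_t^{(s)}=X_t^{(r)}$ for all $s>r$. By \eqref{eq:frozen} and the Borel--Cantelli lemma, the limit
$$ X_t:=\lim_{r\to\infty}X_t^{(r)} $$
exists almost surely. The process $X$ takes its values in $\{-2,\ldots,2\}$ and has mean zero. It is a factor of the i.i.d.\ process formed by the steps of $B$, the marks and the uniform variables, so it is stationary and ergodic.

\section{Scenery approximation lemma}

We now isolate the effect of the uniform displacements. Small windows of one and the same scenery, placed at widely spread random locations, are nearly as good as windows of independent sceneries. This holds even when all these locations fall in the same region.

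\subsection{The $\dbar$-distance}
For two stationary processes $\zeta$ and $\zeta'$ with values in the same finite alphabet, $\dbar(\zeta,\zeta')$ is the supremum over $L\ge1$ of the minimum, over all couplings, of $\frac1L\sum_{t=1}^L\PP(\zeta_t\ne\zeta'_t)$. In particular, any coupling, stationary or not, gives
$$ \dbar(\zeta,\zeta')\le\sup_t\PP(\zeta_t\ne\zeta'_t). $$
We need two theorems of Ornstein (see \cite{Ornstein,Shields}): A finite-valued factor of an i.i.d.\ process is Bernoulli, and a $\dbar$-limit of Bernoulli processes on a fixed finite alphabet is Bernoulli.

\subsection{Comparison between one scenery and independent sceneries}

\begin{lemma}\label{lem:key}
Let $\sigma$ be an i.i.d.\ scenery with marginal law $\pi$. For each $e$ in a countable set, let $y_e\in\ZZ$, $K_e\ge0$ and $k_e\ge1$ be integers, and let $U_e$ be uniform on $\{1,\ldots,k_e\}$. Assume that $\sigma$ and all the $U_e$ are independent, and set
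$$ V_e:=\bigl(\sigma(y_e+U_e+x)\bigr)_{|x|\le K_e}. $$
Then, on an extension of the probability space, there exist \emph{independent} words $\tilde V_e$, with respective laws $\pi^{\otimes(2K_e+1)}$, such that for each $e$
$$ \PP(V_e\ne\tilde V_e)\le\left(\frac{(2|\AA|)^{2K_e+1}}{k_e}\right)^{1/2}. $$
\end{lemma}

\begin{proof}
Fix $e$, and write $w:=2K_e+1$ and $k:=k_e$. For $v\in\AA^w$, let $p(v):=\pi^{\otimes w}(v)$ and $p_\sigma(v):=\PP(V_e=v\mid\sigma)$. The latter is an average of $k$ indicators with mean $p(v)$, two of which are independent when their windows are disjoint. Its variance is therefore at most $2wp(v)/k$. By the Cauchy--Schwarz inequality,
$$ \EE\Bigl[\frac12\sum_v|p_\sigma(v)-p(v)|\Bigr]\le\frac12\sum_v\Bigl(\frac{2wp(v)}k\Bigr)^{1/2}\le\Bigl(\frac{w|\AA|^w}{k}\Bigr)^{1/2}, $$
and $w\le2^w$.

Conditionally on $\sigma$, the words $V_e$ are independent. Given $\sigma$, we couple each of them maximally with a word $\tilde V_e$ of law $\pi^{\otimes(2K_e+1)}$, independently for different $e$. The conditional law of the family $(\tilde V_e)$ is then a product measure which does not depend on $\sigma$, so it is also its unconditional law.
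\end{proof}

\section{Bernoulli property}\label{sec:bernoulli}

In this section we prove Theorem~\ref{th:example}(a). Fix an i.i.d.\ scenery $\sigma$, and two integers $r<r'$ with $2^{r-4}\ge\log_2(2|\AA|)$. We build a factor $\tilde Z$ of an i.i.d.\ process, with the same alphabet as $Z$, such that
\begin{equation}\label{eq:goal}
\dbar(Z,\tilde Z)\le6\cdot2^{-r}+\prod_{r<s\le r'}(1-\mu_s/2).
\end{equation}
Since $\sum_s\mu_s=\infty$, the right-hand side can be made arbitrarily small, and the two theorems of Ornstein give the result.

\subsection{Selected traps}
A trap of stage $s\in(r,r']$ is \emph{selected} if it meets no trap of any stage in $(s,r']$. The selected traps are pairwise disjoint, and they are determined by the marks. Let $\mathcal G$ be the $\sigma$-algebra generated by $B$, the marks, and all the uniform variables except those of the selected traps. Given $\mathcal G$, the scenery and the variables $U_e$ of the selected traps are independent, and they keep their original laws.

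It is convenient to move the origin of the walk. Set
$$ P_t:=B_t+\Bigl\lfloor F^{\le r'}(t)+\sum_{s>r'}\bigl(F^s(t)-G^s(0)\bigr)\Bigr\rfloor . $$
By~\eqref{eq:frozen}, almost surely only finitely many terms of the sum are nonzero. The $G^s(0)$ being integers, we have $P_t-P_0=S_t$. As $\sigma$ is stationary and independent of the whole construction, we may take $Z_t=(X_t,\sigma(P_t))$.

For a selected trap $e=[a,a+n_j)$ of stage $s$, and for $t\in e$, define
\begin{align*}
y_e&:=B_a+\sum_{s'>r'}\bigl(G^{s'}(a)-G^{s'}(0)\bigr),\\
R_t&:=B_t-B_{t^-}+\lfloor F^{\le r}(t)\rfloor+\sum_{r<s'<s}G^{s'}(t),
\end{align*}
where $t^-$ refers to the segments of $e$. Both are $\mathcal G$-measurable. Indeed, a trap of a stage lower than $s$ which contains $t$ meets $e$, so it is not selected. Moreover
\begin{equation}\label{eq:R}
|R_t|\le|B_t-B_{t^-}|+D_s\le|B_t-B_{t^-}|+K_j/2 .
\end{equation}

Conditionally on $\mathcal G$, we apply Lemma~\ref{lem:key} to the selected traps, with $K_e:=K_j$ and $k_e:=k_j$. We obtain words $\tilde V_e$ which, given $\mathcal G$, are independent and made of i.i.d.\ colours. By the choice of $r$,
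$$ (2|\AA|)^{2K_j+1}\le(2|\AA|)^{2^{j-s+2}}\le2^{2^{j-2}}=k_j^{1/2}, $$
so that
\begin{equation}\label{eq:V}
\PP(V_e\ne\tilde V_e\mid\mathcal G)\le k_j^{-1/4}\le2^{-r}.
\end{equation}

Fix a colour $c_*\in\AA$. If $t$ lies in a selected trap $e$ of level $j$ and $|R_t|\le K_j$, we set $\tilde Z_t:=(X_t^{(r)},\tilde V_e(R_t))$. Otherwise we set $\tilde Z_t:=(X_t^{(r)},c_*)$.

The process $X^{(r)}$, the selected traps and the $R_t$ are $\mathcal G$-measurable, and they are shift-equivariant functions of the steps of $B$, the marks and the uniform variables. So the law of $\tilde Z$ is unchanged if the words $\tilde V_e$ are taken from an additional independent array, containing one word of i.i.d.\ colours for each level and each starting time. Hence $\tilde Z$ has the law of a factor of an i.i.d.\ process.

\subsection{Estimation of the $\dbar$-distance}
Fix $t\in\ZZ$ and consider the following conditions.
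\begin{enumerate}
\item All stages $s'>r$ are frozen on $\{t-1,t\}$.
\item All stages $s'>r'$ are frozen on $[t-N_{r'},t]$.
\item The time $t$ lies in a selected trap $e$, whose level and stage we call $j$ and $s$.
\item $|B_t-B_{t^-}|\le K_j/2$.
\item $V_e=\tilde V_e$.
\end{enumerate}
Suppose that they all hold. By~(1), we have $X_t=X_t^{(r)}$ and $F^{s'}(t)=G^{s'}(t)$ for all $s'>r$. By~(3), $G^{s'}(t)=0$ for $s<s'\le r'$. By~(2), each $G^{s'}$ with $s'>r'$ has the same value at $t$ and at the first point of $e$. With~\eqref{eq:confined}, this gives
$$ P_t=y_e+U_e+R_t . $$
By (4) and~\eqref{eq:R}, $|R_t|\le K_j$. Then (5) gives $\sigma(P_t)=\tilde V_e(R_t)$, and so $Z_t=\tilde Z_t$.

It remains to bound the probabilities of failure. By~\eqref{eq:frozen}, condition (1) fails with probability at most $2\cdot2^{-r}$, and condition (2) with probability at most $\sum_{s'>r'}D_{s'}\beta_{s'}\le2^{-r}$.

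The marks of different stages are independent, so $t$ lies in no trap of the stages $(r,r']$ with probability at most $\prod_{r<s\le r'}(1-\mu_s/2)$. Otherwise, let $e$ be the trap containing $t$ whose stage $s\le r'$ is the highest. If $e$ is not selected, it meets a trap of some stage $s'\in(s,r']$ which does not contain $t$. This trap has an endpoint within distance $N_{s'-1}$ of $t$. A given time is an endpoint of a trap of stage $s'$ with probability at most $2\sum_{i\in J_{s'}}\delta_i/n_i\le\beta_{s'}$. Hence this case has probability at most $\sum_{s'>r}D_{s'}\beta_{s'}\le2^{-r}$.

When (3) holds, Chebyshev's inequality, applied conditionally on the marks, shows that (4) fails with probability at most $4m_j/K_j^2=4^{1-s}\le2^{-r}$. Finally, (5) is controlled by~\eqref{eq:V}. Adding these bounds proves~\eqref{eq:goal}.\qed

\section{Invariance principle and local times}

We turn to parts (b) and (c) of Theorem~\ref{th:example}. Given $n\ge1$, let $s$ be the stage such that $D_s^8\le n<D_{s+1}^8$. Note that $s\to\infty$ with $n$. For $s'>s$ we have $\beta_{s'}\le2^{-s'}n^{-2}$. By~\eqref{eq:frozen}, outside an event of probability at most $2/n$, all these stages are frozen on $[0,n]$, and then
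\begin{equation}\label{eq:Q}
S_t=Q_t-Q_0\quad(0\le t\le n),\qquad\text{where }Q_t:=B_t+\lfloor F^{\le s}(t)\rfloor .
\end{equation}
Recall also that $|F^{\le s-1}|\le D_s-1$ and $D_s\le n^{1/8}$.

\begin{proof}[Proof of Theorem~\ref{th:example}(b)]
It is enough to show that $n^{-1/2}\max_{0\le t\le n}|F^s(t)|\to0$ in probability. Fix $\eta\in(0,1)$. The probability that $[0,n]$ meets a trap of stage $s$ which is longer than $\eta n$ is at most $\mu_s(1+1/\eta)$, which tends to~0. If it meets none, then for $0\le t\le n$,
$$ |F^s(t)|\le|G^s(t)|\le\sqrt{\eta n}+\max\bigl\{|B_u-B_v|:\ u,v\in[-n,n],\ |u-v|\le\eta n\bigr\}. $$
We conclude by Donsker's theorem for $B$, letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}(c)]
Let $\xi^B(I)$ be the largest number of visits of $B$ to a single site during the interval $I$. It is classical that the variables $\xi^B(I)/\sqrt{|I|}$ are tight (see~\cite{Revesz}). The Markov property gives $\PP(\xi^B(I)\ge k\ell)\le\PP(\xi^B(I)\ge\ell)^k$ for all positive integers $k$ and $\ell$. Hence $\EE[\xi^B(I)]\le c_0\sqrt{|I|}$ for some constant $c_0$.

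By stationarity and~\eqref{eq:Q}, it suffices to bound the expected maximal local time of $Q$ on $[1,n]$, since the exceptional event contributes at most~2. Call a level $j\in J_s$ \emph{long} if $n_j>n^{1/8}$, that is, if $n_{j+3}>n$. We split the times of $[1,n]$ into three classes.

First come the times which lie in no trap of a long level. They satisfy $|Q_t-B_t|\le3n^{1/8}$, so they contribute at most $7n^{1/8}\xi^B([1,n])$ to the local time at any site. This has expectation $O(n^{5/8})$.

Next come the times at which $F_j(t)\ne G_j(t)$ for some long level $j$. By~\eqref{eq:smoothing}, their expected number is at most $2^{s+4}n\delta_j/\sqrt{m_j}$ for each $j$.

Each remaining time lies in a segment $I$ of a trap of a long level $j$, and satisfies $|Q_t-B_t-G_j(t)|\le D_s$. As $G_j$ is constant on $I$, this segment contributes at most $3D_s\,\xi^B(I\cap[1,n])$ at any site. The segments are independent of $B$, and the expected number of segments of level $j$ meeting $[1,n]$ is at most $\delta_j(n+m_j)/m_j$. So the expected contribution of level $j$ is at most
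$$ 3c_0D_s\,\delta_j\,\frac{n+m_j}{m_j}\sqrt{\min(m_j,n)}\le6c_0D_s\,\delta_j\Bigl(\frac n{\sqrt{m_j}}+\sqrt n\Bigr). $$

By~\eqref{eq:stage}, $\delta_j/\sqrt{m_j}=4^s\mu_sa_j/A_s\le a_j/(2^sD_s)$. Summing over the long levels, we get
$$ \EE[\xi(n)]=O\Bigl(n^{5/8}+n\sum_{j:\ n_{j+3}>n}a_j\Bigr)=O(n^{5/8}+nq_n).\qedhere $$
\end{proof}

\section{Walks which do not linger}

This section contains the proof of Theorem~\ref{th:test}, and is independent of the construction. Let $X$ and $\sigma$ be as in that theorem, let $h>0$ be the entropy of $\sigma$, and set $\kappa:=\log|\AA|$. We first show that if $Z$ is a tower over a Bernoulli shift, then its colours can be approximately read off a \emph{nonrandom} scenery. We then show that this is incompatible with (i) and with (ii).

\subsection{Reading the colours off a fixed scenery}

\begin{lemma}\label{lem:fixed}
Assume that $Z$ is a tower over a Bernoulli shift. There is a constant $c$ with the following property. For every $\varepsilon>0$ and every large enough $N$, there exist a nonrandom map $\sigma':\ZZ\to\AA$ and integer-valued functions $Y_0=0,Y_1,\ldots,Y_N$ of $Z$ such that
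\begin{gather}
\sum_{t=1}^N|Y_t-Y_{t-1}|\le cN,\label{eq:Yvar}\\
\frac1N\sum_{t=1}^N\PP\bigl(Y_t-Y_{t-1}\ne X_t\ \text{ or }\ \sigma'(Y_t)\ne C_t\bigr)\le\varepsilon.\label{eq:Yerr}
\end{gather}
\end{lemma}

\begin{proof}
Let $T$ be the shift on the trajectories $z$ of $Z$, let $A$ be a set on which it induces a Bernoulli shift, and let $\PP_A:=\PP(\cdot\mid A)$. Since $X_0$ is integrable, $T$ has finite entropy, and so does the induced map. The latter is therefore generated by an i.i.d.\ process $(W_i)_{i\in\ZZ}$ with a finite alphabet.

For $z\in A$, let $0=\tau_0<\tau_1<\cdots$ be the times of the visits to $A$. Let $\Lambda_i$ be the word $(Z_t)_{\tau_{i-1}<t\le\tau_i}$, which we call the $i$-th \emph{excursion}, and let $\rho_i$ be its length. By Kac's formula, $\rho_1$ and $\sum_{t=1}^{\tau_1}|X_t|$ have means $1/\PP(A)$ and $\EE|X_0|/\PP(A)$ under $\PP_A$. We set $c:=1+\EE|X_0|/\PP(A)$.

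Choose $\rho$ such that $\EE_A[\rho_1\mathbf 1_{\rho_1>\rho}]<\varepsilon/4$, and let $\alpha:=\varepsilon/(12\rho)$. Choose an integer $r$ and a map $\psi$ such that $\PP_A\bigl(\Lambda_i\ne\psi(W_{i-r},\ldots,W_{i+r})\bigr)<\alpha$. Choose $\gamma>0$ such that $\sqrt{\gamma\kappa}<\alpha/(4r+2)$. Call $z\in A$ \emph{typical} if
\begin{itemize}
\item $\Lambda_i=\psi(W_{i-r},\ldots,W_{i+r})$ for all but at most $\alpha N$ indices $i\in[1,N]$;
\item $\sum_{i=1}^N\rho_i\mathbf 1_{\rho_i>\rho}\le\varepsilon N/4$ and $\sum_{t=1}^{\tau_N}|X_t|\le cN$;
\item $|S_t|\le\gamma N$ for $1\le t\le\tau_N$.
\end{itemize}
By the ergodic theorem, and because $X$ is centered, $z$ is typical with $\PP_A$-probability tending to~1.

There are at most $e^{\kappa(2\gamma N+1)}$ colourings of $[-\gamma N,\gamma N]$. So for $N$ large there is a map $\sigma'$ for which the set $A'$ of typical $z$ satisfying
$$ C_t=\sigma'(S_t)\qquad(1\le t\le\tau_N) $$
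has $\PP_A$-probability at least $\frac12e^{-\kappa(2\gamma N+1)}$. Let $\mathcal W$ be the set of words $(W_{1-r},\ldots,W_{N+r})$ produced by the points of $A'$. For each such word, we fix one point of $A'$ which produces it.

Let $d(z)$ be the Hamming distance from the word of $z$ to $\mathcal W$, that is, the smallest number of letters to be changed. This is a 1-Lipschitz function of $N+2r$ independent variables. The bounded differences inequality~\cite{McDiarmid} gives, for all $u\ge0$,
$$ \PP_A\bigl(|d-\EE_Ad|\ge u\bigr)\le2e^{-2u^2/(N+2r)}. $$
Taking $u=\EE_Ad$ and using the lower bound on $\PP_A(d=0)$, we get $\EE_Ad\le(\sqrt{\gamma\kappa}+o(1))N$. The same inequality then shows that the set
$$ A'':=\{z\text{ typical}:\ d(z)\le\alpha N/(2r+1)\} $$
has $\PP_A$-probability tending to~1.

For $z\in A''$, let $z'\in A'$ be the point attached to a nearest word of $\mathcal W$. Then $\Lambda_i(z)=\Lambda_i(z')$ for all but at most $3\alpha N$ indices $i\in[1,N]$. We define a path $Y^\circ(z)$, starting from $Y_0^\circ:=0$. For $t$ in the $i$-th excursion of $z$, we set
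$$ Y_t^\circ:=\begin{cases}S_{t-\tau_{i-1}(z)+\tau_{i-1}(z')}(z')&\text{if }\Lambda_i(z)=\Lambda_i(z'),\\ S_{\tau_i(z')}(z')&\text{otherwise.}\end{cases} $$
This path is defined up to time $\tau_N(z)\ge N$. It visits, in order, some of the positions of the walk of $z'$, so its total variation is at most $cN$. During the excursions of the first kind, we have $Y^\circ_t-Y^\circ_{t-1}=X_t(z)$ and $\sigma'(Y_t^\circ)=C_t(z)$. The other ones have a total length of at most $3\alpha\rho N+\varepsilon N/4=\varepsilon N/2$.

Finally, for an arbitrary $z$, let $\tau\ge0$ be the time of its first visit to $A$. The law of $T^\tau z$ under $\PP$ is absolutely continuous with respect to $\PP_A$. So $T^\tau z\in A''$ and $\tau\le\varepsilon N/4$ with probability tending to~1. On this event we set $Y_t:=0$ for $t\le\tau$, and $Y_t:=Y^\circ_{t-\tau}(T^\tau z)$ for $t>\tau$. Elsewhere we set $Y:=0$.
\end{proof}

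\subsection{Choice of the scales}
For an interval $I$, let $\ell_I(y):=\#\{t\in I:\ S_t=y\}$. Given $u\in[1,2)$, we consider the scales $L_j:=2^{\lfloor u2^j\rfloor}$, each of which divides the next one. We set
$$ w_j(I):=\frac1{L_j}\min\Bigl\{2^j\max_y\ell_I(y),\ \Bigl(2^j\sum_y\ell_I(y)^2\Bigr)^{1/2}\Bigr\}, $$
which is nondecreasing in $I$.

\begin{lemma}\label{lem:scales}
Under (i) or (ii), we can choose $u$ so that $\sum_jw_j([-L_j,L_j])<\infty$ almost surely.
\end{lemma}

\begin{proof}
Assume (i). Since $\xi$ is nondecreasing,
$$ \int_1^2\sum_{j\ge0}2^j\frac{\xi(L_j)}{L_j}\,du=\sum_{k\ge1}\frac{\xi(2^k)}{2^k}\le4\sum_{n\ge1}\frac{\xi(n)}{n^2}<\infty\quad\text{almost surely}. $$
By Fubini's theorem, almost every $u$ is suitable.

Assume (ii), and take $u=1$. By stationarity,
$$ \EE\sum_y\ell_I(y)^2\le|I|\Bigl(1+2\sum_{t=1}^{|I|}\PP(S_t=0)\Bigr). $$
Hence $\EE\,w_j([-L_j,L_j])=O(2^{j(1-a)/2})$, which is summable.
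\end{proof}

\subsection{The entropy estimate}
\begin{proof}[Proof of Theorem~\ref{th:test}]
Suppose that $Z$ is a tower over a Bernoulli shift, and fix $u$ as in Lemma~\ref{lem:scales}. Let $\theta>0$, let $j_0\ge0$, and let $0<\varepsilon<1/(2L_{j_0})$. Take $N=L_J$ with $J>j_0$ large, and let $c$, $\sigma'$ and $Y$ be given by Lemma~\ref{lem:fixed}. For $j\le J$, we cut $[1,N]$ into \emph{$j$-blocks} of length $L_j$. We write $I_j(t)=(b_j(t),b_j(t)+L_j]$ for the one which contains $t$.

\smallskip\noindent\emph{Uncertainty at one site.}
Fix a value $x$ of $(X_1,\ldots,X_N)$ which has positive probability, and let $H_x$ denote entropy under the corresponding conditional law. The set $\mathcal R:=\{S_1,\ldots,S_N\}$ is now fixed, and $\sigma$ keeps its original law. For $y\in\mathcal R$ and a finite-valued random variable $V$, define
$$ g_y(V):=H_x\bigl(\sigma(y)\bigm|\sigma|_{\mathcal R\cap(-\infty,y)},\,V\bigr)\in[0,\kappa]. $$
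If $V$ is constant, then $g_y(V)\ge h$. Conditioning on a second variable $V'$ can only decrease $g_y$, and by the chain rule
\begin{equation}\label{eq:chain}
\sum_{y\in\mathcal R}\bigl(g_y(V)-g_y(V,V')\bigr)=H_x(\sigma|_{\mathcal R}\mid V)-H_x(\sigma|_{\mathcal R}\mid V,V')\le H_x(V'\mid V).
\end{equation}
For $j_0\le j<J$ and $1\le t\le N$, set
$$ \Delta_j(t):=g_{S_t}(Y_{b_{j+1}(t)})-g_{S_t}(Y_{b_{j+1}(t)},Y_{b_j(t)})\in[0,\kappa]. $$
We have $g_{S_t}(Y_{b_{j+1}(t)})\le g_{S_t}(Y_{b_j(t)})+\Delta_j(t)$, and $Y_{b_J(t)}=Y_0$ is constant. Therefore
\begin{equation}\label{eq:telescope}
h\le g_{S_t}(Y_{b_{j_0}(t)})+\sum_{j=j_0}^{J-1}\Delta_j(t).
\end{equation}

\smallskip\noindent\emph{The smallest scale.}
Write $b=b_{j_0}(t)$. If the event in~\eqref{eq:Yerr} occurs at no time of $I_{j_0}(t)$, then $\sigma(S_t)=\sigma'(Y_b+S_t-S_b)$, which is a function of $x$ and $Y_b$. Averaged over $t$, the probability of the contrary is at most $L_{j_0}\varepsilon$. Let
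$$ \varphi(p):=-p\log p-(1-p)\log(1-p)+\kappa p, $$
a concave function which increases on $[0,1/2]$. Fano's inequality gives
\begin{equation}\label{eq:fano}
\EE\Bigl[\frac1N\sum_{t=1}^Ng_{S_t}(Y_{b_{j_0}(t)})\Bigr]\le\varphi(L_{j_0}\varepsilon),
\end{equation}
where the expectation is taken over $x$.

\smallskip\noindent\emph{From one scale to the next.}
Call a $(j+1)$-block \emph{tame} if the conditional expectation, given $x$, of the sum of $|Y_t-Y_{t-1}|$ over this block is at most $L_{j+1}^2$. By~\eqref{eq:Yvar}, the proportion of $(j+1)$-blocks which are not tame is at most $c/L_{j+1}$.

Let $I=(b,b+L_j]$ be a $j$-block contained in a tame block $(b',b'+L_{j+1}]$. An integer-valued variable $V$ has entropy at most $2+\log(1+\EE|V|)$, so
$$ H_x(Y_b\mid Y_{b'})\le H_x(Y_b-Y_{b'})\le2+\log(1+L_{j+1}^2)\le2^{j+4}. $$
The numbers $d_y:=g_y(Y_{b'})-g_y(Y_{b'},Y_b)$ lie in $[0,\kappa]$, and by~\eqref{eq:chain} their sum is at most $2^{j+4}$. We can bound $\sum_y\ell_I(y)d_y$ either with $\max_y\ell_I(y)$ or with the Cauchy--Schwarz inequality. With $c':=16\max(1,\kappa)$, this yields
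\begin{equation}\label{eq:block}
\sum_{t\in I}\Delta_j(t)=\sum_y\ell_I(y)\,d_y\le c'L_j\,w_j(I).
\end{equation}

\smallskip\noindent\emph{Summation over the scales.}
Say that $t$ is \emph{$j$-regular} if $I_{j+1}(t)$ is tame and $\sum_{j\le i<J}w_i(I_i(t))\le\theta$. For the given $x$, this depends only on the block $I_j(t)$. Summing~\eqref{eq:block} over the corresponding blocks, we obtain
\begin{equation}\label{eq:regular}
\sum_{t=1}^N\ \sum_{j:\ t\text{ is $j$-regular}}\Delta_j(t)\le c'\sum_{t=1}^N\ \sum_{j:\ t\text{ is $j$-regular}}w_j(I_j(t))\le c'\theta N .
\end{equation}
The last inequality follows, for each $t$, from the definition applied to the smallest $j$ for which $t$ is $j$-regular.

Since $I_j(t)\subset[t-L_j,t+L_j]$ and $X$ is stationary, the expected proportion of times which fail to be $j$-regular for some $j\in[j_0,J)$ is at most
$$ p(\theta,j_0):=\PP\Bigl(\sum_{j\ge j_0}w_j([-L_j,L_j])>\theta\Bigr)+\sum_{j\ge j_0}\frac c{L_{j+1}}. $$
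For these times we use $h\le\kappa$, and for the others we use~\eqref{eq:telescope}. Averaging over $t$ and $x$, we deduce from \eqref{eq:fano} and~\eqref{eq:regular} that
$$ h\le\varphi(L_{j_0}\varepsilon)+c'\theta+\kappa\,p(\theta,j_0). $$
Now let $\varepsilon\to0$, then $j_0\to\infty$ using Lemma~\ref{lem:scales}, and finally $\theta\to0$. We get $h\le0$, a contradiction.
\end{proof}

\section{Comments and open questions}

The walk of Theorem~\ref{th:example} visits $o(n)$ sites in $n$ steps, so $Z$ has the same entropy as $X$. Both processes are Bernoulli. By Ornstein's isomorphism theorem, all i.i.d.\ sceneries thus lead to the same system, which is isomorphic to $X$ itself. For the simple random walk, on the contrary, Austin~\cite{Austin} proved that the entropy of the scenery is an isomorphism invariant of $Z$.

Property (b) shows that the functional central limit theorem cannot replace the almost sure approximation assumed by Rudolph~\cite{Rudolph}. Yet very little more is needed. Suppose that the distribution function of $S_n$, normalized in any way, is within $O((\log n)^{-a})$ of a continuous one, uniformly, for some $a>1$. Then $\PP(S_n=0)=O((\log n)^{-a})$, and Theorem~\ref{th:test}(ii) applies.

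\bigskip

Our test is optimal as a condition on the growth of $\EE[\xi(n)]$, but it does not characterize the Bernoulli property for each individual process $X$. For instance, a walk which stays in a bounded set fails the test, and in a nontrivial i.i.d.\ scenery it gives a nonergodic process. Is there a usable necessary and sufficient condition? Our traps create dependence between the steps at infinitely many scales. Can $Z$ be Bernoulli when the steps are centered and weak Bernoulli? Finally, is there a smooth Bernoulli skew product whose fibre is an Anosov flow and whose cocycle has mean zero?

\end{document}
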